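\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{image}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbf R}
\newcommand{\calb}{\mathcal B}
\newcommand{\calc}{\mathcal C}
\newcommand{\cald}{\mathcal D}
\newcommand{\cale}{\mathcal E}
\newcommand{\calf}{\mathcal F}
\newcommand{\calk}{\mathcal K}
\newcommand{\call}{\mathcal L}
\newcommand{\calo}{\mathcal O}
\newcommand{\calq}{\mathcal Q}
\newcommand{\calr}{\mathcal R}
\newcommand{\calt}{\mathcal T}
\newcommand{\calv}{\mathcal V}
\newcommand{\calw}{\mathcal W}
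\newcommand{\calz}{\mathcal Z}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Determinantal varieties by induction on the rank]
{Non-commutative desingularization of determinantal varieties by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchweitz, Leuschke and Van den Bergh proved that a generic determinantal
variety over any field has a non-commutative desingularization. We give a
short proof of their theorem that uses no representation theory. The
necessary cohomology vanishing passes from one Grassmannian to the next
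through a flag variety which is a projective bundle over both. Kempf's
vanishing theorem, Schur functors, the Littlewood--Richardson and Cauchy
filtrations, and the resolution of the diagonal are not needed. The proof
also gives an explicit bound on the global dimension.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $K$ is a field of arbitrary characteristic, $F$ and $G$ are
$K$-vector spaces of dimensions $m$ and $n$, and $0\le l<\min(m,n)$. The
affine space $H=\Hom_K(G,F)$ has coordinate ring $S=\Sym(G\otimes F^\vee)$
and carries the generic map $\varphi\colon G\otimes S\to F\otimes S$. We
write $R$ for $S$ modulo the $(l+1)$-minors of $\varphi$.

Let $B_{l,m-l}$ consist of the partitions whose diagrams fit in a box with
$l$ rows and $m-l$ columns. If $\alpha$ is such a partition and $\alpha'$ is
its conjugate, let $\Wedge^{\alpha'}$ be the functor
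$\bigotimes_k\Wedge^{\alpha'_k}$. Up to the order of the factors, these
functors are exactly the products
\[
\Wedge^{a_1}\otimes\cdots\otimes\Wedge^{a_{m-l}}\,,\qquad 0\le a_k\le l\,.
\]
Following \cite{BLV16}, put
\[
T_\alpha=\im\Bigl(\Wedge^{\alpha'}F^\vee\otimes R
\xrightarrow{\ \Wedge^{\alpha'}\varphi^\vee\ }
\Wedge^{\alpha'}G^\vee\otimes R\Bigr)\,,
\]
and let $T=\bigoplus_{\alpha\in B_{l,m-l}}T_\alpha$ and $E=\End_R(T)$. Our
purpose is to give an elementary proof of the following theorem of Buchweitz,
Leuschke and Van den Bergh \cite[Theorem A]{BLV16}, which we state with a
bound in place of finiteness.

\begin{maintheorem}\label{thm:A}
The ring $E$ has finite global dimension, at most $l(2m+n-2l)$. If $m\le n$,
then $E$ and all the $T_\alpha$, $\alpha\in B_{l,m-l}$, are maximal
Cohen--Macaulay $R$-modules.
\end{maintheorem}

As in \cite{BLV16}, we work on a resolution of $\Spec R$. Let
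$\GG=\Grass(l,F)$, and let $\calq$ be the quotient of
$F^\vee\otimes\calo_\GG$ whose fiber at a subspace $V\subset F$ is $V^\vee$.
The \emph{Springer resolution} is
\[
\calz=\{(V,\theta)\in\GG\times H\mid \im\theta\subset V\}\,,
\]
with projections $p\colon\calz\to\GG$ and $q\colon\calz\to\Spec R$. Set
$\calt_\alpha=p^*\Wedge^{\alpha'}\calq$ and
$\calt=\bigoplus_{\alpha\in B_{l,m-l}}\calt_\alpha$. We also obtain the
geometric form of the theorem, \cite[Theorem C]{BLV16}.

\begin{maintheorem}\label{thm:B}
For all $m$ and $n$ the following hold.
\begin{enumerate}[\quad(i)]
\item No proper thick subcategory of $\cald^b(\coh\calz)$ contains $\calt$.
\item $\Ext^i_\calz(\calt,\calt)=0$ for $i>0$.
\item $\R q_*\calt_\alpha\cong T_\alpha$ for all $\alpha\in B_{l,m-l}$.
\item $\End_\calz(\calt)\cong E$.
\end{enumerate}
\end{maintheorem}

Both theorems rest on one statement about the Grassmannian. By a
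\emph{monomial} we mean a functor which is a finite tensor product of
exterior powers $\Wedge^a$ and symmetric powers $\Sym^a$. An \emph{exterior
monomial of length $s$} is a tensor product of $s$ exterior powers. The
exponent $a=0$ and the empty product are allowed.

\begin{maintheorem}\label{thm:C}
Let $0\le l\le m$. Let $P$ be any monomial, and let $W$ be an exterior
monomial of length $m-l$. Then
\begin{enumerate}[\quad(i)]
\item $H^i(\GG,W(\calq)^\vee\otimes P(\calq))=0$ for $i>0$, and
\item the natural map $P(F^\vee)\to H^0(\GG,P(\calq))$ is surjective.
\end{enumerate}
\end{maintheorem}

The content of Theorem~\ref{thm:C} is implicit in \cite{BLV15,BLV16}; what
is new here is its proof. We descend from $\Grass(l+1,F)$ to $\Grass(l,F)$
through the variety of flags $V\subset V_+$. Each step gains one factor
of $W$, and the induction starts at the point $\Grass(m,F)$.

\medskip

The original proof of Theorem~\ref{thm:A} is spread over \cite{BLV15} and
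\cite{BLV16}; the case of maximal minors had been treated in \cite{BLV10}.
It filters tensor products and symmetric algebras by Schur functors, using
the characteristic-free Littlewood--Richardson and Cauchy formulas
\cite{Bof88,DRS74}, and then applies Kempf's vanishing theorem \cite{Kem76}.
Generation is deduced from Kapranov's resolution of the diagonal \cite{Kap88}
and good filtrations, and finite global dimension from the derived
equivalence attached to a tilting bundle \cite{HVdB07}. Efimov \cite{Efi17}
constructed the tilting bundle on $\GG$ independently, over $\mathbb Z$, by
means of a Cousin spectral sequence and highest weight categories. In
characteristic zero there are further approaches \cite{DS14,SVdB17,WZ12},
which use the representation theory of the general linear group.

The proof below needs none of these results. Its inputs are the cohomology of
projective space, Koszul complexes, Grothendieck duality, and the fact that
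$R$ is a domain.

Several ideas are borrowed. From \cite{BLV16} we keep the pair
$(\calz,\calt)$, the factorization of $\varphi^\vee$ used in
Proposition~\ref{prop:sections}, and the duality argument of
Proposition~\ref{prop:MCM}. Trading a dual exterior power for an inverse
determinant is a step in \cite{BLV15}. Two-step flag varieties were used by
Hsu \cite{Hsu21} to study the semi-orthogonality of Kapranov's collection
over $\mathbb C$. Tensoring linear resolutions is a familiar device in the
theory of Castelnuovo--Mumford regularity \cite[\S1.8]{Laz04}, and so is
testing generation on Koszul complexes of zero loci in the theory of
exceptional collections, as in \cite{Kuz08}. The proof of
Proposition~\ref{prop:gldim} is a direct version of the principle that
tilting preserves finite global dimension \cite{HVdB07,KK20}.

\medskip

Section~\ref{sect:prelim} lists the standard facts we use.
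Theorem~\ref{thm:C} is proved in Section~\ref{sect:grass}. We transfer it to
$\calz$ in Section~\ref{sect:resolution} and bound the global dimension in
Section~\ref{sect:gldim}. The quiver presentation and the Fourier--Mukai
embedding of \cite[Theorems B and D]{BLV16} are not revisited. From now on we
write $r=m-l$.

\section{Preliminaries}\label{sect:prelim}

We quote three results. First, $R$ is a domain \cite{HE71}. Second, if
$\pi\colon\PP\to X$ is the bundle of lines in a vector bundle $\calv$ of rank
$e+1$, with tautological line bundle $\calo(-1)\subset\pi^*\calv$, then
\begin{equation}\label{eq:proj}
\R\pi_*\calo(-j)\cong
\begin{cases}
\calo_X & \text{if } j=0,\\
0 & \text{if } 1\le j\le e,\\
(\det\calv)[-e] & \text{if } j=e+1;
\end{cases}
\end{equation}
see \cite[Exercise III.8.4]{Har77}. Third, let $X$ be a smooth variety of
dimension $d$ with a projective morphism to $H$, and let $\cale$ be a vector
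bundle on $X$ without higher cohomology. Then Grothendieck duality
\cite[III.11]{Har66} gives
\begin{equation}\label{eq:duality}
\Ext^i_S(\Gamma(X,\cale),S)\cong H^{i-mn+d}(X,\cale^\vee\otimes\omega_X)\,.
\end{equation}

The next lemma follows by cutting a resolution into short exact sequences.

\begin{lemma}\label{lem:shift}
Let $\calc_\bullet\to\calf$ be a finite left resolution and
$\calf\to\calc^\bullet$ a finite right resolution of a sheaf $\calf$.
\begin{enumerate}[\quad(i)]
\item If $H^{i+j}(\calc_j)=0$ for all $j\ge0$, then $H^i(\calf)=0$.
\item If $H^j(\calc_j)=0$ for all $j\ge1$, then
$H^0(\calc_0)\to H^0(\calf)$ is surjective.
\item If $H^{i-j}(\calc^j)=0$ for all $j\ge0$, then $H^i(\calf)=0$.\qed
\end{enumerate}
\end{lemma}

Now let $0\to\call\to\calq_+\to\calq\to0$ be any exact sequence of vector
bundles in which $\call$ has rank one. Then
$\det\calq_+\cong\call\otimes\det\calq$, and for $a\ge1$ there are exact
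sequences
\begin{gather}
0\to\call\otimes\Sym^{a-1}\calq_+\to\Sym^a\calq_+\to\Sym^a\calq\to0\,,
\label{eq:sym}\\
0\to\call\otimes\Wedge^{a-1}\calq\to\Wedge^a\calq_+\to\Wedge^a\calq\to0\,.
\label{eq:wedge}
\end{gather}
Splicing twists of \eqref{eq:wedge} gives the exact Koszul complex
\begin{equation}\label{eq:koszul}
0\to\call^a\to\call^{a-1}\otimes\calq_+\to\cdots\to
\call\otimes\Wedge^{a-1}\calq_+\to\Wedge^a\calq_+\to\Wedge^a\calq\to0\,.
\end{equation}

\begin{lemma}\label{lem:linear}
For each monomial $P$, the surjection $P(\calq_+)\to P(\calq)$ extends to a
finite resolution
\[
\cdots\to\call^2\otimes P_2(\calq_+)\to\call\otimes P_1(\calq_+)\to
P(\calq_+)\to P(\calq)\to0
\]
in which every $P_j$ is a finite direct sum of monomials.
\end{lemma}

\begin{proof}
For a single factor this is \eqref{eq:sym} or \eqref{eq:koszul}. In general,
take the tensor product of the resolutions of the factors. It is again a
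resolution because all the sheaves involved are locally free.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sect:grass}

We use induction on $r=m-l$. For $r=0$ the Grassmannian is a point and
$\calq=F^\vee$, so there is nothing to prove. Let $r\ge1$, and assume the
theorem for $\GG_+=\Grass(l+1,F)$ and its tautological quotient $\calq_+$.

Let $Y$ be the variety of flags $V\subset V_+\subset F$ with $\dim V=l$ and
$\dim V_+=l+1$. It has projections
\[
\GG\xleftarrow{\ \sigma\ }Y\xrightarrow{\ \tau\ }\GG_+\,,
\]
and we omit $\sigma^*$ and $\tau^*$ from the notation. On $Y$ there is an
exact sequence $0\to\call\to\calq_+\to\calq\to0$, where $\call$ has fiber
$(V_+/V)^\vee$. Both projections are projective bundles:
\begin{itemize}
\item $\sigma$ is the bundle of lines in $F/V$, which has rank $r$, and its
tautological line bundle is $\call^{-1}$;
\item $\tau$ is the bundle of lines in $\calq_+$, which has rank $l+1$, and
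its tautological line bundle is $\call$.
\end{itemize}
For an exterior monomial $W$ of length $r-1$, set
\[
\calw=W(\calq_+)^\vee\otimes(\det\calq)^{-1}\,.
\]

\begin{lemma}\label{lem:key}
For every monomial $P$ and all $i>j\ge0$,
\[
H^i(Y,\calw\otimes\call^j\otimes P(\calq_+))=0\,.
\]
\end{lemma}

\begin{proof}
The bundle in question is the tensor product of $\call^{j+1}$ with the bundle
$W(\calq_+)^\vee\otimes(\det\calq_+)^{-1}\otimes P(\calq_+)$, which comes from
$\GG_+$. Apply \eqref{eq:proj} to $\tau$. For $j<l$ all cohomology vanishes.
For $j=l$ the $i$-th cohomology group is
\[
H^{i-l}(\GG_+,W(\calq_+)^\vee\otimes P(\calq_+))\,,
\]
which is zero for $i>l$ by the theorem for $\GG_+$.

For $j>l$ we use induction on $j$, for all $P$ at once. Since
$\Wedge^{l+1}\calq=0$, a twist of \eqref{eq:koszul} with $a=l+1$ reads
\[
0\to\call^j\to\call^{j-1}\otimes\calq_+\to\cdots\to
\call^{j-l-1}\otimes\Wedge^{l+1}\calq_+\to0\,.
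\]
By Lemma~\ref{lem:shift}(iii) it suffices that
\[
H^{i-k+1}\bigl(Y,\calw\otimes\call^{j-k}\otimes
\Wedge^k\calq_+\otimes P(\calq_+)\bigr)=0
\qquad\text{for }1\le k\le l+1\,.
\]
This holds by induction, because $\Wedge^k\otimes P$ is a monomial and
$i-k+1>j-k\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Tensor the resolution of Lemma~\ref{lem:linear} with $\calw$. By
Lemmas~\ref{lem:key} and~\ref{lem:shift}(i),
\begin{equation}\label{eq:onY}
H^i(Y,\calw\otimes P(\calq))=0\qquad\text{for }i>0\,.
\end{equation}
Now dualize \eqref{eq:wedge} for each of the $r-1$ factors of $W$. This shows
that $W(\calq_+)^\vee$ contains $W(\calq)^\vee$, and that the quotient is
filtered by bundles $\call^{-j}\otimes\sigma^*\calf$ with $1\le j\le r-1$.
By \eqref{eq:proj}, such bundles are annihilated by $\R\sigma_*$. Hence
$\R\sigma_*W(\calq_+)^\vee\cong W(\calq)^\vee$, and \eqref{eq:onY} becomes
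\[
H^i\bigl(\GG,W(\calq)^\vee\otimes(\det\calq)^{-1}\otimes P(\calq)\bigr)=0
\qquad\text{for }i>0\,.
\]
For $0\le c\le l$ we have
$(\det\calq)^{-1}\otimes\Wedge^{l-c}\calq\cong(\Wedge^c\calq)^\vee$.
Replacing $P$ by $\Wedge^{l-c}\otimes P$ therefore proves (i) for
$W\otimes\Wedge^c$. For $c>l$ the bundle $\Wedge^c\calq$ is zero, so all
exterior monomials of length $r$ are covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Take all factors of $W$ to be $\Wedge^0$, so that $\calw=(\det\calq)^{-1}$
and $\call\cong\calw\otimes\Wedge^{l+1}\calq_+$. For $j\ge1$ the $j$-th term
of the resolution in Lemma~\ref{lem:linear} is then
\[
\calw\otimes\call^{j-1}\otimes\Wedge^{l+1}\calq_+\otimes P_j(\calq_+)\,,
\]
and its $H^j$ vanishes by Lemma~\ref{lem:key}. By Lemma~\ref{lem:shift}(ii)
the map
\[
H^0(\GG_+,P(\calq_+))=H^0(Y,P(\calq_+))\longrightarrow
H^0(Y,P(\calq))=H^0(\GG,P(\calq))
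\]
is surjective. By induction $P(F^\vee)$ maps onto its source.
\end{proof}

\begin{remark}
Neither restriction on $W$ can be dropped. For $l=1$ and length $m$ one meets
$H^{m-1}(\PP^{m-1},\calo(-m))\ne0$. On $\Grass(2,4)$ in characteristic two
one has $\Ext^1(\Sym^2\calq,\Wedge^2\calq)\neq0$ by \cite[\S1]{BLV15}.
\end{remark}

\section{Sections on the resolution}\label{sect:resolution}

The map $p\colon\calz\to\GG$ is a vector bundle with fiber $\Hom_K(G,V)$, so
$\calz$ is a smooth variety of dimension $d=lr+ln$. The map $q$ is projective.
Over the dense open set $U\subset\Spec R$ of maps of rank exactly $l$, it has
the inverse $\theta\mapsto(\im\theta,\theta)$. Thus $q$ is birational and
$\dim R=d$.

\begin{corollary}\label{cor:onZ}
Let $P$ be a monomial and $W$ an exterior monomial of length $r$. Then
$p^*(W(\calq)^\vee\otimes P(\calq))$ has no higher cohomology, and
$P(F^\vee)\otimes S\to\Gamma(\calz,p^*P(\calq))$ is surjective.
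\end{corollary}

\begin{proof}
A basis of $G$ gives compatible identifications
\[
S\cong(\Sym F^\vee)^{\otimes n}\qquad\text{and}\qquad
p_*\calo_\calz=\Sym(G\otimes\calq)\cong(\Sym\calq)^{\otimes n}\,.
\]
Since $p$ is affine, both claims follow from Theorem~\ref{thm:C} applied to
the monomials $P\otimes\Sym^{b_1}\otimes\cdots\otimes\Sym^{b_n}$.
\end{proof}

In particular $\Ext^i_\calz(\calt,\calt)=0$ and $H^i(\calz,\calt)=0$ for
$i>0$.

\begin{proposition}\label{prop:sections}
We have $\Gamma(\calz,\calt_\alpha)\cong T_\alpha$ for
$\alpha\in B_{l,m-l}$, and taking global sections gives a ring isomorphism
$\End_\calz(\calt)\cong E$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:onZ} the map $S\to\Gamma(\calz,\calo_\calz)$ is
surjective. It factors through $R$, and $R\to\Gamma(\calz,\calo_\calz)$ is
injective because $q$ is dominant and $R$ is a domain. So
$\Gamma(\calz,\calo_\calz)=R$.

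On $\calz$, the map $\varphi^\vee$ factors through $p^*\calq$, since at
$(V,\theta)$ it is the composite $F^\vee\to V^\vee\to G^\vee$. Hence
$\Wedge^{\alpha'}\varphi^\vee$ factors as
\[
\Wedge^{\alpha'}F^\vee\otimes\calo_\calz\longrightarrow\calt_\alpha
\longrightarrow\Wedge^{\alpha'}G^\vee\otimes\calo_\calz\,.
\]
The first map is surjective, and it remains so on global sections by
Corollary~\ref{cor:onZ}. The second is injective on the fibers over
$q^{-1}(U)$, hence injective as a map of sheaves. Taking global sections, we
identify $\Gamma(\calz,\calt_\alpha)$ with the image $T_\alpha$.

It follows that the evaluation map $q^*T\to\calt$ is surjective. It is an
isomorphism over $U$, so its kernel is torsion and is killed by every map to
the vector bundle $\calt$. Therefore
\[
\Hom_\calz(\calt,\calt)=\Hom_\calz(q^*T,\calt)
=\Hom_R(T,\Gamma(\calz,\calt))=\End_R(T)\,,
\]
and this bijection sends an endomorphism to its effect on global sections.
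\end{proof}

\begin{proposition}\label{prop:MCM}
If $m\le n$, then $E$ and the $T_\alpha$ are maximal Cohen--Macaulay
$R$-modules.
\end{proposition}

\begin{proof}
Let $\calr$ be the kernel of $F^\vee\otimes\calo_\GG\to\calq$. From
$\Omega_\GG=\calr\otimes\calq^\vee$ we get
$\omega_\GG\cong(\det\calq)^{-m}$. Since
$\Omega_{\calz/\GG}=p^*(G\otimes\calq)$, it follows that
$\omega_\calz\cong p^*(\det\calq)^{n-m}$.

Put $\cale=\calt^\vee\otimes\calt$. This bundle is self-dual, has no higher
cohomology, and has global sections $E$. As $n-m\ge0$, the functor
$(\Wedge^l)^{\otimes(n-m)}$ is a monomial, so Corollary~\ref{cor:onZ} shows
that $\cale^\vee\otimes\omega_\calz$ has no higher cohomology either. By
\eqref{eq:duality}, $\Ext^i_S(E,S)=0$ for $i\ne mn-d$. Hence $E$ has
projective dimension at most $mn-d$ over $S$. By the Auslander--Buchsbaum
formula it has depth at least $d=\dim R$ at every maximal ideal of $R$.
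Finally, $T_\alpha=\Hom_\calz(\calt_\emptyset,\calt_\alpha)$ is a direct
summand of $E$.
\end{proof}

\section{The global dimension}\label{sect:gldim}

Write $\add\calt$ for the category of direct summands of finite sums of
copies of $\calt$, and $k(z)$ for the skyscraper sheaf at a closed point $z$.

\begin{lemma}\label{lem:point}
Suppose $K$ is algebraically closed. For every closed point $z\in\calz$ there
is an exact sequence
\[
0\to\calb_d^\vee\to\cdots\to\calb_1^\vee\to\calb_0^\vee\to k(z)\to0
\]
with all $\calb_j\in\add\calt$.
\end{lemma}

\begin{proof}
Let $z=(V_0,\theta_0)$. A basis of $(F/V_0)^\vee\subset F^\vee$ gives $r$
sections of $\calq$ whose only common zero is $V_0$. In the standard chart
$\Hom_K(V_0,F/V_0)$ around $V_0$, their components are the coordinate
functions. So on $\calz$ their zero scheme is the fiber
$p^{-1}(V_0)=\Hom_K(G,V_0)$. This fiber is a linear subspace of $H$ of
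dimension $ln$, on which $ln$ affine-linear functions from $S$ cut out
$\theta_0$.

Altogether $z$ is the zero scheme of a section of
$\calv=p^*\calq^{\oplus r}\oplus\calo_\calz^{\oplus ln}$. This bundle has
rank $d=\dim\calz$, so the Koszul complex of the section resolves $k(z)$. Its
terms are the duals of $\calb_j=\Wedge^j\calv$. Each $\calb_j$ is a direct
sum of bundles
$p^*(\Wedge^{a_1}\calq\otimes\cdots\otimes\Wedge^{a_r}\calq)$ with
$0\le a_k\le l$, and these are the $\calt_\alpha$.
\end{proof}

\begin{proposition}\label{prop:gldim}
Let $g=\dim\GG=lr$. Then $E$ has global dimension at most $e=d+g$.
\end{proposition}

\begin{proof}
The ring $E$ is finite over $R$, hence noetherian, so it is enough to bound
the projective dimension of a finitely generated right $E$-module $M$. The
formation of $E=\End_\calz(\calt)$ commutes with extension of the ground
field, and projective dimension is unchanged by such an extension. We may
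therefore assume that $K$ is algebraically closed.

The functor $\Hom(\calt,-)$ is an equivalence from $\add\calt$ to the
category of finitely generated projective right $E$-modules. So $M$ has a
projective resolution $\Hom(\calt,\calc_\bullet)$, where $\calc_\bullet$ is a
complex in $\add\calt$. For any $\calb\in\add\calt$, the complex
$\Hom(\calb,\calc_\bullet)$ then has homology only in degree $0$.

Tensor the sequence of Lemma~\ref{lem:point} with $\calc_k$. No term of the
result has higher cohomology, so it stays exact on global sections. As $k$
varies we get an exact sequence of complexes
\[
0\to\Hom(\calb_d,\calc_\bullet)\to\cdots\to\Hom(\calb_0,\calc_\bullet)\to
\calc_\bullet\otimes k(z)\to0\,.
\]
Hence $\calc_\bullet\otimes k(z)$ has no homology in degrees greater than
$d$. The stalk of $\calc_\bullet$ at $z$ is the direct sum of a contractible
complex and a minimal one, and we have just shown that the minimal one
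vanishes in degrees greater than $d$. This holds at every closed point.
Consequently, for $k\ge d$ the sheaves
$\calk_k=\cok(\calc_{k+1}\to\calc_k)$ are vector bundles, and the sequences
\begin{equation}\label{eq:syz}
0\to\calk_{k+1}\to\calc_k\to\calk_k\to0
\end{equation}
are exact.

Since $\calz$ is affine over $\GG$, the groups $\Ext^i$ between vector
bundles on $\calz$ vanish for $i>g$. Shifting dimensions along
\eqref{eq:syz} gives
\begin{equation}\label{eq:acyclic}
\Ext^i(\calt,\calk_k)\cong\Ext^{i+g}(\calt,\calk_{k+g})=0
\qquad\text{for $i>0$ and $k\ge d$.}
\end{equation}
This allows us to shift in the first variable as well:
\[
\Ext^1(\calk_e,\calk_{e+1})\cong\Ext^{g+1}(\calk_d,\calk_{e+1})=0\,.
\]
Thus \eqref{eq:syz} splits for $k=e$, and $\Hom(\calt,\calk_e)$ is a
projective $E$-module. By \eqref{eq:acyclic}, $\Hom(\calt,-)$ preserves the
exactness of the sequences \eqref{eq:syz}. So this projective module is the
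cokernel of $\Hom(\calt,\calc_{e+1})\to\Hom(\calt,\calc_e)$, which is an
$e$-th syzygy of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Propositions~\ref{prop:MCM} and~\ref{prop:gldim}, noting that
$d+g=l(2m+n-2l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Parts (ii)--(iv) are contained in Corollary~\ref{cor:onZ} and
Proposition~\ref{prop:sections}. For (i), let $\calf\in\cald^b(\coh\calz)$.
The complex $\R\!\Hom(\calt,\calf)$ has bounded, finitely generated
cohomology, so it is perfect over $E$ by Proposition~\ref{prop:gldim}. The
source of the evaluation map
\[
\R\!\Hom(\calt,\calf)\otimes^{\mathbf L}_E\calt\longrightarrow\calf
\]
therefore lies in the thick subcategory generated by $\calt$. By (ii), the
cone $\calc$ of this map satisfies $\R\!\Hom(\calt,\calc)=0$. To see that
$\calc=0$ we may pass to the algebraic closure of $K$. Then
Lemma~\ref{lem:point} gives $\calc\otimes^{\mathbf L}k(z)=0$ for every closed
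point $z$, and Nakayama's lemma finishes the proof.
\end{proof}

\begin{remark}
The normality and the Cohen--Macaulay property of $R$ were not used. They
follow from the above, since $R=\Gamma(\calz,\calo_\calz)=T_\emptyset$ and,
after transposing, one may assume $m\le n$.
\end{remark}

\end{document}
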